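# PROBLEM OF TIME: GLOBAL BEST MATCHING AND MACHIAN TIME IN FULL GENERAL RELATIVITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Anderson's Machian resolution of the Problem of Time begins by carrying out Best Matching, from which an emergent time follows. He realized this for the relational triangle, minisuperspace and slightly inhomogeneous cosmology. In full General Relativity this first step is Wheeler's Thin Sandwich Problem, whose general existence theory covers only small perturbations of data already known to be solvable.

This article removes the smallness restriction. On any closed 3-manifold with $2\Lambda-R>0$, Best Matching has a solution whenever a single trial shift gives a real, nowhere-vanishing lapse. For generic such data, this solves the thin sandwich equations smoothly, with positive lapse, outside a closed set of measure zero. The lapse and extrinsic curvature are then unique. For all such data, emergent time advances at almost every point at which the 3-geometry changes. Examples show that neither singular points nor frozen regions can be excluded in general. The results are classical and assume no symmetry.

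## 1 Introduction

Let $\Sigma$ be a closed connected 3-manifold with smooth metric $h$, covariant derivative $D$ and Ricci scalar $R$. Let $v:=\dot h/2$ be smooth, the dot denoting the derivative with respect to a label time $t$. For 1-forms $u$ and symmetric 2-tensors $p,q$, set

$$Eu:=D_{(i}u_{j)},\quad Au:=D_{[i}u_{j]},\quad \hat p:=(\operatorname{tr}p)h-p,\quad Q(p,q):=\hat p\cdot q,\quad Q(p):=Q(p,p).$$

Up to sign and a density factor, $Q$ is DeWitt's metric on the configuration space of General Relativity (GR). Its signature is $(+,-,-,-,-,-)$, and its future cone is $\mathcal C:=\{p:|p|\le\operatorname{tr}p\}$.

The *thin sandwich equations* [1] for the lapse $\alpha$, shift $\beta$ and extrinsic curvature $K$ are

$$v-E\beta=\alpha K,\qquad Q(K)=U,\qquad \operatorname{div}\hat K=J. \tag{1}$$

The last two are the Hamiltonian and momentum constraints. In vacuo, $U=2\Lambda-R$ and $J=0$. I allow any smooth $U$ and $J$, which covers prescribed energy and momentum densities. *Best Matching* [2] consists of extremizing the Baierlein–Sharp–Wheeler Lagrangian

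$$L(\beta):=\int_\Sigma\{U\alpha-J\cdot\beta\},\qquad \alpha:=\sqrt{Q(\gamma)/U},\qquad \gamma:=v-E\beta. \tag{2}$$

Up to normalization, the Machian emergent time is then given by $\mathrm dt^{\rm em}=\alpha\,\mathrm dt$.

The position so far is as follows.

**Machian strategy.** Anderson [3] gave a local resolution of the Problem of Time for the relational triangle and minisuperspace. The Thin Sandwich Problem heads his list of frontiers for full GR, since without it $t^{\rm em}$ is only formal. He solved it perturbatively for slightly inhomogeneous cosmology [4]. His later series [5] still lists it as a major problem.

**Uniqueness.** Belasco and Ohanian [6], as corrected in [7], showed that for $U>0$ two smooth solutions with positive lapse differ by a solution $(Y,\mu)$ of

$$EY=\mu K. \tag{3}$$

This rests on the concavity of $L$; see also [8].

**Existence.** Bartnik and Fodor [7] showed that the problem is elliptic if $U>0$ and $\alpha>0$. They proved solvability near a given solution for which (3) has only the trivial solution. Giulini [8] added dynamical matter, and Avalos, Dahia, Romero and Lira [9] treated all dimensions $n\ge3$. These are all implicit function theorems. I know of no earlier general existence theorem for large data.

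I call the data **timelike** if the following hold.

i) $U>0$.

ii) $Q(v-E\beta_0)>0$ everywhere for some smooth trial shift $\beta_0$.

iii) $\int J\cdot\xi=0$ for each Killing field $\xi$ of $h$.

Condition i) is that of Bartnik and Fodor. Given i), the other two are necessary for a smooth solution with $\alpha>0$, and iii) is empty in vacuo. Reversing the signs of $v$ and $J$ if need be, $v-E\beta_0$ lies in the interior of $\mathcal C$.

A shift $\beta\in L^1$ is **admissible** if $\gamma$ is a finite $\mathcal C$-valued measure. Write $\gamma=\gamma^{\rm ac}+\gamma^{\rm s}$ for its absolutely continuous and singular parts, and use $\gamma^{\rm ac}$ to define $\alpha$ in (2).

The **changeless set** $Z$ consists of those $x\in\Sigma$ such that, for each $l$, some smooth $\xi$ makes $v-E\xi$ vanish to order $l$ at $x$. At these points $\dot h$ is pure gauge to all orders.

**Theorem.** *For all timelike data, a) to d) hold.*

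a) **Existence.** *$L$ attains its maximum over the admissible shifts.*

b) **Regularity.** *Given a maximizer $\beta$, let $\Omega$ be the largest open set on which $\beta$ is $C^\infty$ and $Q(\gamma)>0$. Then $(\alpha,\beta,K=\gamma/\alpha)$ solves (1) on $\Omega$, and $\alpha=0$ almost everywhere (a.e.) outside $\Omega$. Also, $K$ extends to a finite measure obeying the momentum constraint distributionally on all of $\Sigma$.*

c) **Time from change.** *$\Sigma\setminus(\Omega\cup Z)$ has measure zero. In particular, if $Z$ has measure zero, then $\Omega$ is open, dense and of full measure.*

d) **Uniqueness.** *If $Z$ has measure zero, $K$ is unique a.e. For each $(h,U,J)$, there is a residual set of smooth timelike $v$ for which $Z$ is empty and $\alpha$ is also unique a.e. If (1) has a solution that is smooth with $\alpha>0$ on all of $\Sigma$, then it is a maximizer, and every maximizer differs from it by a smooth solution of (3).*

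e) **Sharpness.** *There are timelike vacuum data, with $Z$ of measure zero, that have no everywhere-smooth solution with $\alpha>0$. There are others for which every maximizer has $\alpha=0$ on an open set.*

Note 1) The condition on $Z$ can be tested on the data. At a point of $Z$, any finite list of scalar curvature invariants $I_A$ obeys $\dot I_A=\xi^i\partial_iI_A$ for one vector $\xi$. So $Z$ has measure zero if four invariants have $\det(\dot I_A,\partial_iI_A)\ne0$ a.e. If $R$ is constant, $\dot R\neq0$ a.e. suffices.

Note 2) Several methods are borrowed. Convex duality for shifts of bounded deformation, and the pairing of two measures, are modelled on plasticity theory [10, 11]. The test function of Lemma 2 is a smoothed fundamental solution of the 2-Hessian equation, as in [12]. Divergence constraints in such cones are studied in [13]. The identity behind (10) is a localized form of one in [7]. The blow-up method of Sec 4 is that of [14].

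Partial regularity is known for finite-valued integrands of linear growth [15, 16]. Those theorems do not cover (2), which is defined only on a cone, has infinite slope at that cone's boundary, and is linear along its rays.

Sec 2 derives the estimates that overcome this. Secs 3, 4 and 5 prove a), b) and c) respectively. Sec 6 proves d) and e), and Sec 7 constructs the emergent time.

## 2 The DeWitt cone controls the shift

### 2.1 Preliminaries

**The cone.** $\mathcal C$ contains the positive semidefinite tensors, and is self-dual under $Q$. For $p,q\in\mathcal C$,

$$Q(p,q)\ge\sqrt{Q(p)Q(q)},\qquad \inf\{Q(p,q):q\in\mathcal C,\ Q(q)=1\}=\sqrt{Q(p)}. \tag{4}$$

If $q$ is interior, then $Q(p,q)\ge c(q)|p|$, and equality in the first relation forces $p$ to be a multiple of $q$.

Let $k\in\mathcal C$ have $Q(k)=U$. Let $\perp$ denote projection onto the $Q$-orthogonal complement of $k$, on which $Q$ is negative definite. If $p\in\mathcal C$ and $Q(p)\ge U$, then $p=(1+\tau)k+p^\perp$ with $\tau\ge0$ and $-Q(p^\perp)\le U(2\tau+\tau^2)$. Hence

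$$Q(p,k)-U\ge c(k)\min(|p-k|,|p-k|^2). \tag{5}$$

Also $Q(\xi_{(i}Y_{j)})=\{(\xi\cdot Y)^2-|\xi|^2|Y|^2\}/2\le0$, so a nonzero $\xi_{(i}Y_{j)}$ is never a multiple of $k$. Thus

$$-Q\big((\xi_{(i}Y_{j)})^\perp\big)\ge c(k)|\xi|^2|Y|^2. \tag{6}$$

This is the ellipticity of [7] in Legendre–Hadamard form.

**Bounded deformation.** Let $B_r\subset\mathbb R^3$ be the ball of radius $r$, with $B:=B_1$. Write $E_0u:=\partial_{(i}u_{j)}=Eu+\Gamma u$, where $\Gamma$ denotes the Christoffel symbols. The space $BD(B)$ consists of those $u\in L^1$ for which $E_0u$ is a finite measure. By [10], it embeds continuously in $L^{3/2}$ and compactly in $L^1$, and

$$\|u-\Pi_ru\|_{L^1(B_r)}\le Cr\,|E_0u|(B_r). \tag{7}$$

Here $\Pi_r$ is the $L^2(B_r)$-projection onto the infinitesimal rigid motions. It obeys $\sup_{B_r}|\Pi_ru|\le Cr^{-3}\int_{B_r}|u|$. On $\Sigma$, the compact embedding gives Korn's inequality $\|u\|_{L^1}\le C|Eu|(\Sigma)$ for $u$ orthogonal to the Killing fields.

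**Zooming.** To *zoom at $(x,r)$* is to take normal coordinates at $x$ and dilate $B_r(x)$ to $B$. The components of $h,v,\gamma,K,U,\alpha$ are carried over unchanged, with measures regarded as generalized functions. Shifts are divided by $r$, and $J$ is multiplied by $r$. This preserves (1), and makes $h=\delta+O(r^2)$ in $C^4(B)$.

In the rest of this section, $h$ is a metric on $B$ that is $C^4$-close to $\delta$. Constants may depend on a fixed $\rho<1$.

### 2.2 Growth estimates

Define the Morrey norm $\|m\|_*:=\sup_{x,r}r^{-3/2}|m|(B_r(x))$. Note that $\|m\|_*\le C\|m\|_{L^2}$.

**Lemma 1.** *Let $m$ be a measure on $B$ with mass $m_0$ and $\|m\|_*\le N$. Its Newtonian potential $\phi$ is continuous, and*

$$\sup|\phi|\le CN^{2/3}m_0^{1/3},\qquad \|m\|_{H^{-1}}\le CN^{1/3}m_0^{2/3},\qquad \int_{B_r(x)}|\cdot|^{-2}*|m|\le CNr^{5/2}.$$

*Proof.* We have

$$\int|x-y|^{-1}\mathrm d|m|(y)\le\int_0^\infty\min(N\tau^{3/2},m_0)\tau^{-2}\mathrm d\tau=3N^{2/3}m_0^{1/3}.$$

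The region $|x-y|<\tau$ contributes $O(N\tau^{1/2})$ uniformly in $x$, which gives continuity. Integrating the displayed bound against $|m|$ bounds the electrostatic energy, and hence $\|m\|^2_{H^{-1}}$.

For the last estimate, the part of $m$ in $B_{2r}(x)$ contributes at most $Cr\cdot Nr^{3/2}$. The dyadic shell of radius $2^ir$ contributes at most $Cr^3N(2^ir)^{-1/2}$. Sum these contributions. □

Now let $u\in L^1(B)$, let $\sigma$ be smooth, and suppose that

$$\gamma=\sigma+Eu\ \text{ is a finite $\mathcal C$-valued measure.}\qquad S:=|\gamma|(B)+\|u\|_{L^1(B)}+\sup_B|\sigma|. \tag{8}$$

**Lemma 2.** *On $B_\rho$, $\|\gamma\|_*\le CS$. If $K$ is a $\mathcal C$-valued measure with $\operatorname{div}\hat K=J$, then on $B_\rho$, $\|K\|_*\le C\{|K|(B)+\sup|J|\}$.*

*Proof.* Let $d$ be the distance from $x\in B_\rho$, and take $r\le r_0:=(1-\rho)/4$. Let $\chi\ge0$ be a cutoff equal to 1 for $d\le r_0$ and supported in $d\le2r_0$. Put $d_r:=(d^2+r^2)^{1/2}$, $Y:=D(d^2)/2$ and $\psi:=\chi d_r^{1/2}$. Since $DY=h+O(d^2)$,

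$$D^2\psi=\chi P+O(1),\qquad P:=\tfrac12d_r^{-3/2}\big\{h-\tfrac32\,Y\otimes Y/d_r^2\big\},$$

uniformly in $r$. The braces have eigenvalues $(1,1,\tau)$ with $\tau\ge-1/2$, so $P\in\mathcal C$. For $d\le r$ we have $\tau\ge1/4$. Thus every $\mathcal C$-valued measure $m$ obeys

$$c\,r^{-3/2}|m|(\{d\le r\})\le\int Q(D^2\psi,m)+C|m|(B).$$

For $m=K$, the integral equals $-\int J\cdot D\psi$. For $m=\gamma$, it equals $\int Q(D^2\psi,\sigma)+\int\mathrm{Ric}(u,D\psi)$. This is at most $CS$, since $D^2\psi$ is bounded in $L^1$, $D\psi$ is bounded in $L^3$, and $\|u\|_{L^{3/2}}\le CS$. □

Next I need a mollifier that respects the cone. Set

$$T_\epsilon p(x):=\int\epsilon^{-3}\varphi(d(x,y)/\epsilon)\,P_{xy}\,p(y).$$

Here $P_{xy}$ is parallel transport along the short geodesic, and $\varphi\ge0$ is a standard radial mollifier. Then $T_\epsilon$ preserves $\mathcal C$. For a measure $m$, $T_\epsilon m\to m$ weakly and $T_\epsilon m\to m^{\rm ac}$ a.e. Moreover,

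$$|DT_\epsilon p-T_\epsilon Dp|\le C\epsilon\,T_\epsilon|p|. \tag{9}$$

To see this, use $D_xd=-P_{xy}D_yd$ to move the derivative of $\varphi$ onto $y$, and integrate by parts. Every remaining term contains a covariant derivative of $P_{xy}$. These vanish on the diagonal, and so are $O(\epsilon)$.

**Lemma 3.** *Assume (8). Then the following hold on $B_\rho$.*

i) *$\|u\|_{L^2}\le CS$, and $\int_{B_r(x)}|u|\le CSr^{5/2}$ for balls in $B_\rho$.*

ii) *$\sigma+ET_\epsilon u-T_\epsilon\gamma\to0$ uniformly.*

iii) *$\|Au\|_{L^2}+\|\sqrt{Q(\gamma^{\rm ac})}\|_{L^2}\le CS$. In fact, for all $\eta\in C_c^\infty(B)$ and an absolute constant $C$,*

$$\int\eta^2\big\{Q(\gamma^{\rm ac})-2Q(\gamma,\sigma)+Q(\sigma)+\tfrac12|Au|^2\big\}\le C\int\big\{\eta^2+|D\eta|^2+|\eta D^2\eta|\big\}|u|^2. \tag{10}$$

iv) *Let $\phi$ be the Newtonian potential of $\chi\,\partial_iu_i$, for a cutoff $\chi$ equal to 1 near $\bar B_\rho$. Then $u=\mathrm d\phi+w$, with $\phi$ continuous and $\sup|\phi|+\|w\|_{H^1}\le CS$.*

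*Proof.* i) The Euclidean Laplacian of $u_j$ is $2\partial_i(E_0u)_{ij}-\partial_j(E_0u)_{ii}$. So, where $\chi=1$, $u$ is a harmonic field plus the convolution of $\chi E_0u$ with first derivatives of the Newtonian kernel. Hence

$$\|u\|_{L^2(B_\rho)}\le C\|\chi E_0u\|_{H^{-1}}+C\|u\|_{L^1(B)}. \tag{11}$$

Now $E_0u=\gamma-\sigma+\Gamma u$. Lemmas 1 and 2 bound $\chi\gamma$ in $H^{-1}$, while $\chi\Gamma u\in L^{3/2}\subset H^{-1}$. This gives the $L^2$ bound for every $\rho$. It follows that $\|\chi E_0u\|_*\le CS$, so the last estimate of Lemma 1 gives the other bound.

ii) By (9) and i), $|ET_\epsilon u-T_\epsilon Eu|\le CS\epsilon^{1/2}$. Also $T_\epsilon\sigma\to\sigma$ uniformly.

iii) For smooth $u$, commuting derivatives gives

$$Q(Eu)+|Au|^2=\mathrm{Ric}(u,u)+D_iD_j\{u^iu^j-h^{ij}|u|^2\}+4D_i\{(Au)^{ij}u_j\}.$$

Multiply by $\eta^2$, integrate by parts, and use Young's inequality on the last term. This bounds $\int\eta^2\{Q(Eu)+|Au|^2/2\}$ by the right side of (10).

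Apply this to $T_\epsilon u$. By ii) and the $L^1$ bound on $T_\epsilon\gamma$, replacing $ET_\epsilon u$ by $T_\epsilon\gamma-\sigma$ costs $o(1)$. Since $Q(T_\epsilon\gamma)\ge0$, Fatou's lemma and weak lower semicontinuity of the $L^2$ norm give (10). The stated bounds follow.

iv) Lemma 1 bounds $\phi$ in $C^0$ and in $H^1(B)$. Where $\chi=1$, we have $\partial_iw_i=0$ and $Aw=Au$. For $\rho'$ slightly above $\rho$, the interior div–curl estimate gives

$$\|w\|_{H^1(B_\rho)}\le C\|Au\|_{L^2(B_{\rho'})}+C\|w\|_{L^2(B_{\rho'})}.\quad\square \tag{12}$$

### 2.3 The product of velocity and momentum

Both factors in $Q(\gamma,K)$ may be measures. Nonetheless, the product has a meaning.

**Lemma 4.** *Assume (8). Let $M$ be a symmetric-tensor-valued measure with locally finite Morrey norm and with $I:=\operatorname{div}\hat M$ smooth. For $f\in C_c^\infty(B_\rho)$, the limit $[\gamma,M](f):=\lim_{\epsilon\to0}\int fQ(T_\epsilon\gamma,M)$ exists, and*

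$$[\gamma,M](f)=\int fQ(\sigma,M)-\int\hat M(w,Df)+\int\phi\,\hat M\cdot D^2f+\int I\cdot(\phi Df-fu). \tag{13}$$

*The second integral is the $H^{-1}$–$H^1$ duality. Where either $\gamma$ or $M$ is smooth, $[\gamma,M]=Q(\gamma,M)$.*

*Proof.* By Lemma 3.ii), replace $T_\epsilon\gamma$ by $\sigma+ET_\epsilon u$, and integrate by parts. By (9), $T_\epsilon u=\mathrm dT_\epsilon\phi+T_\epsilon w+O(\epsilon)$ uniformly. Integrate the gradient term by parts once more. Finally, $T_\epsilon\phi\to\phi$ uniformly, $T_\epsilon w\to w$ in $H^1_{\rm loc}$, and $M\in H^{-1}_{\rm loc}$ by Lemma 1. The last assertion is immediate from the definition. □

Cover $\Sigma$ by finitely many zooms, and take $\sigma=v$ and $u=-\beta$. Then every admissible shift has

$$\alpha\in L^2,\qquad A\beta\in L^2,\qquad \int_{B_r(x)}|\beta|\le Cr^{5/2}. \tag{14}$$

In particular, $\beta$ has bounded variation.

## 3 Best Matching is globally solvable

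Call a finite $\mathcal C$-valued measure $K$ **admissible** if $\operatorname{div}\hat K=J$ and $Q(K^{\rm ac})\ge U$ a.e.

**Weak duality.** Let $\beta$ and $K$ be admissible. Since $Q(T_\epsilon\gamma,K)\ge0$, Fatou's lemma and (4) give the inequalities of measures

$$[\gamma,K]\ge Q(\gamma^{\rm ac},K^{\rm ac})\ge U\alpha. \tag{15}$$

Lemma 3.ii) gives $[\gamma,K](1)=\int Q(v,K)+\int J\cdot\beta$. Therefore

$$L(\beta)\le\int Q(v,K). \tag{16}$$

**An optimal $K$.** For continuous $v'$, let $\mathcal L(v')$ be the supremum of (2), with $v'$ in place of $v$, over smooth $\beta$ with $\gamma':=v'-E\beta\in\mathcal C$. Set $\mathcal L(v')=-\infty$ if there is no such $\beta$. Then $\mathcal L$ is concave and positively homogeneous. For each such $\beta$,

$$\int|\gamma'|\le\int\operatorname{tr}\gamma'=\int\operatorname{tr}v'. \tag{17}$$

With Korn's inequality and condition iii), this gives $|\mathcal L(v')|\le C\sup|v'|$ wherever $\mathcal L\neq-\infty$. By condition ii), that includes a $C^0$-neighbourhood of $v$.

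So $\mathcal L$ is continuous at $v$, and has a supergradient there by the Hahn–Banach theorem. By homogeneity, this is a measure $K$ such that

$$\mathcal L(v)=\int Q(v,K),\qquad \mathcal L(v')\le\int Q(v',K)\quad\text{for all }v'.$$

Taking $v'=\pm E\xi$ with trial shift $\pm\xi$ gives $\operatorname{div}\hat K=J$. Taking $v'$ to be $\mathcal C$-valued, with trial shift 0, gives $\int Q(v',K)\ge\int\sqrt{UQ(v')}$. Thus $K$ is $\mathcal C$-valued. Differentiating this inequality at Lebesgue points and using (4) gives $Q(K^{\rm ac})\ge U$. So $K$ is admissible.

**An optimal $\beta$.** Take admissible $\beta_n$, orthogonal to the Killing fields, with $L(\beta_n)\to\mathcal L(v)$. The bound (17) holds for all admissible shifts. By Korn's inequality and Lemma 3.iii), a subsequence has $\beta_n\to\beta$ in $L^1$, $\gamma_n\to\gamma$ weakly as measures, and $\alpha_n\rightharpoonup\bar\alpha$ in $L^2$. The limit $\beta$ is admissible.

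For each continuous $k\in\mathcal C$ with $Q(k)=U$, the inequality $Q(\gamma_n,k)\ge U\alpha_n$ passes to the limit. Take absolutely continuous parts and a countable dense family of $k$. Then (4) gives $\alpha\ge\bar\alpha$, so $L(\beta)\ge\mathcal L(v)$.

Hence equality holds in (16), which proves a). It also follows that $\bar\alpha=\alpha$.

**Consequences.** Call an admissible $K$ *optimal* if it minimizes $\int Q(v,K)$. For every maximizer and every optimal $K$, equality holds throughout (15). Since $K^{\rm ac}$ is interior to $\mathcal C$, this gives

$$[\gamma,K]=U\alpha,\qquad \gamma^{\rm ac}=\alpha K^{\rm ac},\qquad \alpha\{Q(K^{\rm ac})-U\}=0\quad\text{a.e.} \tag{18}$$

On $\Omega$, $\gamma$ is smooth and interior, so the first relation forces $K^{\rm s}=0$ there. Thus

$$K=\gamma/\alpha\ \text{ on }\Omega,\ \text{ for every optimal }K, \tag{19}$$

and (1) holds on $\Omega$. It remains to show that $\Omega$ is large.

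## 4 The solution is smooth where time flows

Fix a maximizer and an optimal $K$. Work in a small region $O\subset\Sigma$ that has a smooth orthonormal frame near its closure.

A **state** $s=(a,\kappa)$ consists of a number $a>0$ and a constant matrix $\kappa\in\mathcal C$ with $Q(\kappa)=1$. Let $k$ be the field with frame components $\sqrt U\kappa$. Define the measure $e_s$ and the *excess* $X$ by

$$e_s:=\{Q(\gamma,k)-U\alpha\}+a\{Q(K,k)-U\},\qquad X(x,r,s):=r^{-3}\int_{B_r(x)}\{e_s+(\alpha-a)^2\}.$$

Both braces in $e_s$ are non-negative. By (18),

$$e_s=(\alpha+a)\{Q(K^{\rm ac},k)-U\}+Q(\gamma^{\rm s},k)+aQ(K^{\rm s},k).$$

Let $s$ lie in a compact set of states, and suppose that $X(x,r,s)=\lambda^2\le1$. Zoom at $(x,r)$. Let $g$ equal $K^{\rm ac}-k$ where this has norm at most 1, and 0 elsewhere. Define $n$ and $m$ by

$$K-k=g+n,\qquad \gamma-ak=\{ag+(\alpha-a)k\}+m. \tag{20}$$

Then $m=(\alpha-a)g+\alpha n^{\rm ac}+\gamma^{\rm s}$. So (5) and the Cauchy–Schwarz inequality give

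$$\|g\|_{L^2(B)}+\|\alpha-a\|_{L^2(B)}\le C\lambda,\qquad |n|(B)+|m|(B)\le C\lambda^2. \tag{21}$$

**Lemma 5.** *For each compact set $\mathfrak S$ of states, there are $\theta\in(0,1/4)$, $\epsilon_0>0$ and $C$ with the following property. If $x\in O$, $s\in\mathfrak S$, $r<\epsilon_0$ and $X(x,r,s)<\epsilon_0$, then some state $s'$ obeys*

$$|s'-s|\le CX(x,r,s)^{1/2},\qquad X(x,\theta r,s')\le\theta X(x,r,s)+Cr^{1/2}.$$

*Proof.* The value of $\theta$ is fixed at the end. Suppose that the claim fails for $\epsilon_0=1/N$ and $C=N$, for each integer $N$. This gives a sequence $(x,r,s)$, whose index I suppress, with $r\to0$ and $\lambda^2:=X(x,r,s)\to0$.

Failure of the choice $s'=s$ gives $Nr^{1/2}<\theta^{-3}\lambda^2$. So $\lambda>0$ and

$$r^{1/2}=o(\lambda^2). \tag{22}$$

Passing to subsequences freely, let $a\to a_0$, $k(x)\to k_0$ and $U(x)\to U_0$.

*Step 1: normalization.* In normal coordinates $y$ at $x$, put

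$$u:=-\beta+\Pi_r\beta-(ak-v)(x)\,y.$$

Then $\Pi_ru=0$. By (14), $\Pi_r\beta=O(r^{-1/2})$ on $B_r$, so $E\Pi_r\beta=-\Gamma\,\Pi_r\beta=O(r^{1/2})$. After zooming, we therefore have

$$\gamma=ak+z+Eu,\qquad z\text{ smooth},\qquad \sup|z|=O(r^{1/2}). \tag{23}$$

Now $\Gamma=O(r^2)$, so (7), (20) and (21) give $\|u\|_{BD(B)}\le C\lambda$.

By Lemma 2, $\gamma$ and $K$ have bounded Morrey norms on each $B_\rho$. By (20) and (21), so do $m$ and $n$. Lemma 1 now gives the key estimate

$$m,\ n=O(\lambda^{4/3})\quad\text{in }H^{-1}_{\rm loc}(B). \tag{24}$$

*Step 2: the linear limit.* By (20)–(24), $E_0u/\lambda$ is precompact in $H^{-1}_{\rm loc}$. Apply (11) to differences. This gives $u/\lambda\to V$ in $L^2_{\rm loc}$ as well as in $L^1$.

Let $g/\lambda\rightharpoonup G$ and $(\alpha-a)/\lambda\rightharpoonup\nu$ in $L^2$. We have $\operatorname{div}(\hat K-\hat k)=O(r)$ and $0\le Q(K-k,k)\le e_s/a$. Therefore, in the flat metric,

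$$E_0V=a_0G+\nu k_0,\qquad \operatorname{div}\hat G=0,\qquad Q(G,k_0)=0.$$

Thus $a_0G=(E_0V)^\perp$ and $U_0\nu=Q(E_0V,k_0)$. So $V$ solves a constant-coefficient system, which is elliptic by (6). Hence $V$ is smooth and $\|V\|_{C^2(B_{1/2})}\le C$. This constant depends on neither $\theta$ nor the sequence.

*Step 3: the new state.* Put $a':=a+\lambda\nu(0)$. Let $\kappa'$ be $\kappa+\lambda G(0)/\sqrt{U_0}$, normalized to have $Q=1$. Then $|s'-s|\le C\lambda$. Since $Q(G(0),k_0)=0$, we also have $(k'-k)/\lambda\to G(0)$ uniformly.

Form $u'$ by subtracting from $u$ the linear field $(a'k'-ak)(0)\,y$ and the rigid motion $\lambda\{V_j(0)+y^i\partial_{[i}V_{j]}(0)\}$. Then (23) holds with primes, and

$$u'/\lambda\to V'\ \text{ in }L^2_{\rm loc},\qquad K-k'=g'+n,\qquad g'/\lambda\rightharpoonup G':=G-G(0).$$

Here $V'$ is $V$ minus its first-order Taylor polynomial at 0. On $B_{1/2}$, $|V'|\le C|y|^2$ and $|G'|\le C|y|$.

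Apply (10) to $u'$, with $\sigma=a'k'+z'$ and $Q(\gamma^{\rm ac})=U\alpha^2$. By (22), this gives

$$\int\eta^2\big\{U(\alpha-a')^2+\tfrac12|Au'|^2\big\}\le2a'\int\eta^2e_{s'}+C\int\big\{\eta^2+|D\eta|^2+|\eta D^2\eta|\big\}|u'|^2+o(\lambda^2). \tag{25}$$

The same inequality holds without primes, where its right side is $O(\lambda^2)$. So $Au$, and with it $Au'$, is $O(\lambda)$ in $L^2_{\rm loc}$.

*Step 4: convergence of the energy.* Split $u'=\mathrm d\phi+w$ as in Lemma 3.iv), with $\rho=1/2$. The measure $E_0u'$ is $m$ plus a term that is $O(\lambda)$ in $L^2_{\rm loc}$. So Lemma 1, (24) and (12) give

$$\sup|\phi|=O(\lambda^{2/3}),\qquad \|\phi\|_{H^1(B)}+\|w\|_{H^1(B_{1/2})}=O(\lambda).$$

Let $\eta$ be a standard cutoff equal to 1 on $B_\theta$ and supported in $B_{2\theta}$. Put $f:=\eta^2$ and $M:=K-k'$. By (18), $[\gamma,M]=U\alpha-Q(\gamma,k')$. Compare this with (13) for $\sigma=a'k'+z'$. The terms containing $z'$ and $\operatorname{div}\hat M$ are $O(r^{1/2})$, so

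$$\int f\,e_{s'}=\int\hat M(w,Df)-\int\phi\,\hat M\cdot D^2f+o(\lambda^2).$$

Insert $M=g'+n$. The part $n$ contributes $O(\lambda^{4/3}\cdot\lambda)+O(\lambda^{2/3}\cdot\lambda^2)=o(\lambda^2)$.

For the part $g'$, Rellich's theorem gives $\phi/\lambda\to\Phi$ and $w/\lambda\to W$ in $L^2(B_{1/2})$, with $V'=\mathrm d\Phi+W$. Since $\hat G'$ is divergence-free,

$$\lambda^{-2}\int f\,e_{s'}\ \to\ \int\big\{\hat G'(W,\partial f)-\Phi\,\hat G'\cdot\partial^2f\big\}=\int\hat G'(V',\partial f)\le C\theta^5.$$

Then (25) gives $\limsup\lambda^{-2}\int f(\alpha-a')^2\le C\theta^5$ as well. Hence

$$\limsup\lambda^{-2}X(x,\theta r,s')\le C_1\theta^2,$$

with $C_1$ independent of $\theta$ and of the sequence. Choosing $\theta<1/C_1$ at the outset, this is a contradiction. □

**Proof of b).** Almost every $x_0$ with $\alpha(x_0)>0$ obeys (18), is a Lebesgue point of the measures $\gamma$ and $K$, and is an $L^2$-Lebesgue point of $\alpha$. Let $s_0$ be the state given by the values at such a point. Then $X(x_0,r,s_0)\to0$ as $r\to0$.

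Let $\mathfrak S$ be a compact neighbourhood of $s_0$. For $x\in B_r(x_0)$, we have $X_0:=X(x,r,s_0)\le8X(x_0,2r,s_0)$. Iterating Lemma 5 at $x$ produces states $s_i$ with

$$X(x,\theta^ir,s_i)\le C\theta^{i/2}(X_0+r^{1/2}),\qquad \sum_i|s_{i+1}-s_i|\le C(X_0+r^{1/2})^{1/2}.$$

Fix $r$ small. These bounds then keep the hypotheses of Lemma 5 valid at every stage.

By (20) and (21), for each $x\in B_r(x_0)$ and $\tau\le r$, $\gamma$ differs from a constant on $B_\tau(x)$ by a measure of mass at most $C\tau^{3+1/4}$. These constants are bounded, so $\gamma$ has a bounded density near $x_0$. By Campanato's criterion [17], that density is of class $C^{1/4}$. Its values are given by the limiting states, and so are interior to $\mathcal C$.

Schauder theory for the elliptic operator $\operatorname{div}E$ then gives $\beta\in C^{1,1/4}$. As $\gamma$ is continuous and interior, (18) gives $K=\gamma/\alpha$ near $x_0$. So $\beta$ solves

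$$\operatorname{div}\big\{\sqrt{U/Q(\gamma)}\,\hat\gamma\big\}=J \tag{26}$$

weakly there. This quasilinear system has smooth coefficients, and it obeys the Legendre–Hadamard condition by (6). Difference quotients and Schauder estimates [17] give $\beta\in C^\infty$ near $x_0$. Thus $x_0\in\Omega$. Together with (19), this proves b). □

## 5 Time stops only where nothing changes

By b), it suffices to show that almost every point of $\{\alpha=0\}$ lies in $Z$. Almost every such $x_0$ has the following properties.

1) It is a density point of $\{\alpha=0\}$.

2) It is a Lebesgue point of the measure $\gamma$, with value 0 by (18). It is also a Lebesgue point of the measure $K$, with a value $k_0$ interior to $\mathcal C$.

3) $\beta$ is differentiable there in the $L^1$ sense. This holds a.e. for functions of bounded variation [18, Sec 6.1].

Use normal coordinates $y$ at $x_0$. Write $\langle p\rangle_r:=r^{-3}|p|(B_r)$ and $\omega(r):=\langle\gamma\rangle_r$. I prove the following statement for all $l\ge1$, by induction.

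$(H_l)$: *$\omega(r)=o(r^{l-1})$, and $\langle\beta-\xi\rangle_r=o(r^l)$ for some polynomial 1-form $\xi$.*

Properties 2) and 3) give $(H_1)$. Now assume $(H_l)$.

*Step 1: $v$ is pure gauge to order $l$.* The smooth tensor $\tilde v:=v-E\xi$ equals $\gamma+E(\beta-\xi)$. So $r^{1-l}\tilde v(ry)\to0$ distributionally on $B$. Hence its Taylor coefficients of degree below $l$ vanish:

$$v-E\xi=O(|y|^l). \tag{27}$$

*Step 2: $\gamma$ gains one order.* Put $\zeta:=\Pi_r(\beta-\xi)$, $u:=\xi+\zeta-\beta$ and $\sigma:=\tilde v-E\zeta$. Then $\gamma=\sigma+Eu$, $\Pi_ru=0$, and $\sigma=O(r^l)$ on $B_r$. Zoom at $(x_0,r)$. By (7), the quantity $S$ in (8) obeys $S\le C\{\omega(r)+r^l\}$.

Let $M:=K-k_0$. As $r\to0$, its mass on $B$ tends to zero by 2), and its Morrey norm on $B_{3/4}$ stays bounded by Lemma 2. So $M\to0$ in $H^{-1}(B_{3/4})$. Also $\operatorname{div}\hat M=O(r)$.

Fix $f\ge0$ equal to 1 on $B_{1/2}$ and supported in $B_{3/4}$. By (13) and Lemma 3, $|[\gamma,M](f)|\le o(1)S$. By Lemma 3.iii) and 1),

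$$\int fU\alpha\le CS\,|B\cap\{\alpha>0\}|^{1/2}=o(1)S.$$

But (18) gives $\int fQ(\gamma,k_0)=\int fU\alpha-[\gamma,M](f)$, and $Q(\gamma,k_0)\ge c|\gamma|$. Therefore

$$\omega(r/2)\le o(1)\{\omega(r)+r^l\}.$$

Dividing by $r^l$ and iterating dyadically gives $\omega(r)=o(r^l)$.

*Step 3: $\beta$ gains one order.* Let $p$ be the degree-$l$ part of the Taylor series of $\tilde v$. We have $E_0(\beta-\xi)=\tilde v-\gamma+\Gamma(\beta-\xi)$, so $\langle E_0(\beta-\xi)-p\rangle_r=o(r^l)$.

On rescaling, $p$ is thus a distributional limit of tensors of the form $E_0u$. So it obeys Saint-Venant's compatibility conditions. Hence $p=E_0\xi'$ for a homogeneous polynomial $\xi'$ of degree $l+1$.

Put $u:=\beta-\xi-\xi'$. By (7), $\langle u-\Pi_ru\rangle_r=o(r^{l+1})$. Write $\Pi_ru=b_r+\Theta_ry$. Then

$$|b_r-b_{r/2}|=o(r^{l+1}),\qquad |\Theta_r-\Theta_{r/2}|=o(r^l).$$

Also $b_r\to0$ and $\Theta_r\to0$, since $\langle u\rangle_r=o(r)$. Summing dyadically gives $b_r=o(r^{l+1})$ and $\Theta_r=o(r^l)$. Hence $\langle u\rangle_r=o(r^{l+1})$, which completes $(H_{l+1})$.

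So (27) holds for each $l$, and $x_0\in Z$. This proves c). □

## 6 Uniqueness and sharpness

### 6.1 The extrinsic curvature is unique

By (19), one optimal $K$ serves for all maximizers. If $Z$ has measure zero, each $\Omega$ has full measure, so $K$ is determined a.e.

Next, let $(\alpha_1,\beta_1,K_1)$ solve (1) smoothly on $\Sigma$ with $\alpha_1>0$. The trace of $K_1$ never vanishes, and $\int\alpha_1\operatorname{tr}K_1=\int\operatorname{tr}v>0$. So $K_1\in\mathcal C$. Integration by parts gives equality in (16). Thus $\beta_1$ is a maximizer and, by (19), $K_1$ is the only optimal $K$.

For any other maximizer, (18) reads $Q(\gamma,K_1)=U\alpha$. So $\gamma^{\rm s}=0$ and $\gamma=\alpha K_1$. Hence $Y:=\beta_1-\beta$ solves (3). It is smooth, because the linear equation $(EY)^\perp=0$ has injective symbol by (6).

Note 3) The solution is also stable. Let primes refer to a second timelike velocity $v'$ with the same $(h,U,J)$. Apply (15) to $(\beta,K')$ and to $(\beta',K)$, and subtract the corresponding equalities for the two optimal pairs. This gives

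$$\int(\alpha+\alpha')\{Q(K^{\rm ac},K'^{\rm ac})-U\}\le\int Q(v-v',K'-K).$$

For $v'$ near $v$ in $C^0$, the mass of $K'$ is bounded, since $\int Q(v'-E\beta_0,K')=\mathcal L(v')+\int J\cdot\beta_0$. So by (5), $K'^{\rm ac}\to K$ in measure on $\Omega$ as $v'\to v$ uniformly.

### 6.2 The lapse is generically unique

Work in a chart. Call an $l$-jet of a symmetric tensor at $x$ *exceptional* if it is the jet of $E\xi+fEY$, where the following hold.

i) The 1-form $\xi$ and function $f$ are arbitrary.

ii) $EY(x)$ is interior to $\mathcal C$.

iii) Equation (26), with $EY$ in place of $\gamma$, holds at $x$ together with its derivatives of order at most $l-1$.

By (6), that equation can be solved for $\partial_3^2Y$. So the $(l+1)$-jet of $Y$ is a smooth function of $x$ and of those derivatives that contain $\partial_3$ at most once. These are free, apart from the open condition ii). Thus the exceptional jets, over all base points, are parametrized smoothly by an open set $\mathcal P$ of dimension

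$$3+3\binom{l+4}3+\binom{l+3}3+3(l+2)^2=\tfrac23l^3+O(l^2).$$

Fix $l$ so large that this is less than $6\binom{l+3}3$, the dimension of the space of polynomial symmetric tensors of degree at most $l$.

Let $\mathcal P'\subset\mathcal P$ be compact. The set of $v$ having a jet parametrized by $\mathcal P'$ is closed in $C^\infty$. It also has empty interior, for the following reason. Given $v$, each point of $\mathcal P$ determines the unique polynomial $q$ of degree at most $l$ for which $v+q$ has that jet. This is a smooth map into a space of higher dimension, so its image has measure zero. Add to $v$ a small $q$ outside this image, cut off away from the base points of $\mathcal P'$.

Use countably many $\mathcal P'$ and finitely many charts. It follows that a residual set of $v$ has no exceptional jet anywhere. For these $v$, the case $f=0$ shows that $Z$ is empty.

Suppose that two maximizers for such a $v$ have $\alpha'>\alpha$ at a point of $\Omega\cap\Omega'$. Near that point, $Y:=\beta-\beta'$ has $EY=(\alpha'-\alpha)K$. So $Y$ obeys ii) and iii), and

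$$v=E\beta+\frac{\alpha}{\alpha'-\alpha}\,EY.$$

This gives an exceptional jet, which is a contradiction. Hence $\alpha=\alpha'$ on the full-measure set $\Omega\cap\Omega'$, on which the shifts differ by a local Killing field. This completes d). □

### 6.3 Singular points and frozen regions do occur

Take the unit 3-sphere, with polar angle $\vartheta$ and area radius $r=\sin\vartheta$. Take vacuum with $\Lambda=6$, so that $U=6$. For a nondecreasing function $m(r)\ge0$, let $K$ have tangential and radial eigenvalues

$$K_{\rm t}=\sqrt{1+2m/r^3},\qquad K_{\rm r}=\mathrm d(rK_{\rm t})/\mathrm dr.$$

Away from the poles, the second formula is the momentum constraint. Also

$$Q(K)=2K_{\rm t}^2+4K_{\rm t}K_{\rm r}=2r^{-2}\,\mathrm d(r^3K_{\rm t}^2)/\mathrm dr=6+4r^{-2}\,\mathrm dm/\mathrm dr,$$

and $K\in\mathcal C$. Set $v:=\alpha K$ in each of the following cases.

**Example 1.** Take $m$ to be a positive constant, and $\alpha=e^{-1/r}$. Then $|K|\sim r^{-3/2}$ is integrable, and the flux of $\hat K$ through small spheres is $O(r^{1/2})$. So the momentum constraint holds across the poles.

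**Example 2.** Take $m$ to be smooth and to vanish to infinite order at 0, with $\mathrm dm/\mathrm dr>0$ exactly on $(0,1/2)$. Take $\alpha(r)\ge0$ to be smooth, and positive exactly for $r>1/2$.

In both cases $v$ is smooth and $\mathcal C$-valued, and is interior to $\mathcal C$ for $r\ge3/4$. Choose a smooth $\xi$ equal to $-\mathrm d|\cos\vartheta|$ for $r\le3/4$, where it has $E\xi=|\cos\vartheta|\,h$. Then $v+\epsilon E\xi$ is interior everywhere for small $\epsilon>0$. So the data are timelike.

Also $L(0)=\int U\alpha=\int Q(v,K)$, so $K$ is optimal by (16).

In Example 1, $K$ is unbounded. By Sec 6.1, there is therefore no smooth solution with positive lapse, whether symmetric or not. Here $\dot R$ is analytic away from the poles, and $\int\dot R=-4\int\operatorname{tr}v\ne0$. So $Z$ has measure zero by Note 1).

In Example 2, $Q(K)>U$ for $0<r<1/2$. By (18), every maximizer has $\alpha=0$ there. This proves e). □

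Note 4) Example 1 is a slice of Schwarzschild–de Sitter spacetime of mass $m$ that reaches $r=0$ at each pole. Thus smooth thin sandwich data can encode a spacetime singularity.

## 7 Machian emergent time for full GR

Now take $J=0$. Even for non-generic data, there is a canonical lapse.

The maximizers form a convex set. On this set $\alpha=Q(\gamma^{\rm ac},K^{\rm ac})/U$ is an affine function of $\beta$, so their lapses form a convex set too. That set is weakly compact in $L^2$ by the compactness argument of Sec 3. Hence exactly one of its members, $\alpha_*$, minimizes $\int U\alpha^2$.

By construction, $\alpha_*$ is a scalar under $\mathrm{Diff}(\Sigma)$ and is unchanged by $v\to v+E\xi$. It is also positively homogeneous of degree one in $v$. So $\mathrm dt^{\rm em}:=\alpha_*\mathrm dt$ implements both Configurational and Temporal Relationalism in the sense of [3].

**Corollary.** *Let $h(t)$, $0\le t\le1$, be a smooth path of metrics without Killing fields, whose data are timelike at each $t$. Then*

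$$t^{\rm em}(\,\cdot\,,t):=\int_0^t\alpha_*\,\mathrm dt'$$

*exists in $L^2(\Sigma)$ and is unchanged by increasing reparametrizations. If $Z$ has measure zero for a.e. $t$, then $t^{\rm em}$ is strictly increasing in $t$ at almost every point of $\Sigma$.*

*Proof.* Korn's inequality holds uniformly along the path, since there are no Killing fields and the operators $E$ differ by zeroth-order terms continuous in $t$. So the lapses are uniformly bounded in $L^2$.

The maximum of $L$ is lower semicontinuous in $t$. Indeed, taking convex combinations with $\beta_0$ shows that it is the supremum over smooth shifts with $\gamma$ interior to $\mathcal C$. Each of these stays admissible for nearby $t$.

The compactness argument of Sec 3 therefore applies to maximizers at times $t_n\to t$. It shows that the pairs $(t,\alpha)$ coming from maximizers form a compact metrizable set, with the weak topology on $\alpha$. On this set, $\int U\alpha^2$ and its minimum at fixed $t$ are both lower semicontinuous.

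So $t\mapsto\alpha_*$ has a Borel graph, and hence is Borel [19, Theorem 14.12]. Being bounded in the separable space $L^2$, it is Bochner integrable. Homogeneity gives reparametrization invariance. The last assertion follows from c) and Fubini's theorem. □

As in [3], the integral is taken at fixed point labels on $\Sigma$. The path need not solve the evolution equations.

## 8 Conclusion

### 8.1 The first two steps of the Machian strategy for full GR

The classical level of the strategy in [3] first carries out Best Matching and then abstracts a time from change. Both steps are now available in full GR for all timelike data, however far these are from homogeneity or from any known solution.

For generic vacuum data of this kind, $(h,\dot h)$ determines smooth Cauchy data and a positive lapse on an open dense set of full measure. These Cauchy data have a unique maximal globally hyperbolic development [20]. In this almost-everywhere sense, Wheeler's thin sandwich conjecture holds generically throughout the timelike sector. Example 1 shows that the version asking for smoothness everywhere, for all timelike data, is false.

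Part c) of the Theorem also gives a precise form to Mach's Time Principle: up to a null set, emergent time can stand still only where the geometry is unchanging to all orders.

### 8.2 List of frontiers

I) **The singular set.** I have not bounded its Hausdorff dimension, nor decided whether it can be non-empty for an open set of data. No Hamiltonian constraint is asserted on that set.

II) **Other signs of $U$.** The argument needs $U>0$ everywhere, since concavity and the bound (17) both come from the cone $\mathcal C$.

III) **Dynamical matter.** Sources have been prescribed here. Giulini's scalar and gauge field models [8] retain a Lorentzian configuration space metric, and so are the natural next case.

IV) **Beables and the quantum levels.** The solution found here is not in closed form. Explicit Kuchař beables, and the semiclassical and combined levels of [3], are not addressed.
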